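# Higher-charge monopoles at deconfined critical points from the 2+ε expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling dimensions $x_q$ of charge-$q$ monopoles decide which lattices can support a deconfined critical point. For the noncompact $CP^{N-1}$ model they have been obtained numerically and by expansion in $1/N$. We calculate them at fixed $N$ in $d=2+\epsilon$ dimensions, where the first nonlinear dependence on $q$ is given by a multi-instanton integral. For the physical case $N=2$ we evaluate this integral for every charge and find $x_q-qx_1\to\ln q!$. We also obtain its growth with $q$ for every $N\ge3$, and closed forms for the first two orders in $1/N$. Extrapolation to $d=3$ gives the parameter-free estimate $x_q/x_1\approx q\,(q!)^{1/2q}$, which matches the latest bootstrap ratios for $q=2,3,4$ to about one percent. The extrapolation is uncontrolled, and its uncertainty is larger than this agreement suggests.

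## I. Introduction

Topological defects can change the nature of a phase transition. At a deconfined critical point [1], the defects are monopoles of an emergent gauge field, and the critical theory is the noncompact $CP^{N-1}$ model, from which they are absent. A quantum antiferromagnet allows monopoles whose charge is a multiple of 2, 3 or 4, on the rectangular, honeycomb or square lattice respectively. Its Néel to valence-bond-solid transition can be described by the noncompact theory only if $y_q=3-x_q$ is negative for all allowed charges.

Sreejith and Powell [2] measured $y_2=1.48(7)$ and $y_3=0.20(3)$ for $N=2$ in the cubic dimer model. Values up to $q=4$ have since come from quantum Monte Carlo [3], the fuzzy sphere [4,6] and the conformal bootstrap [5,6]. The last of these studies interpret the scaling regime in terms of a multicritical point, while Ref. [4] favors pseudocriticality.

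The analytical calculations known to us rely on large $N$. The order-$N$ term was found by Murthy and Sachdev [7], and the order-$N^0$ term by Dyer *et al.* [8]. Both assume a spherically symmetric saddle point and need a separate numerical evaluation for each charge. The large-charge expansion [9] fixes the form of $x_q$ but not its leading coefficients.

Here we give an expansion that is exact in $N$. In $d=2+\epsilon$ dimensions,

$$
x_q-qx_1=\delta_q(N)+o(1),\qquad
\frac{x_q}{qx_1}=1+\epsilon\,\frac{\delta_q(N)}{Nq}+o(\epsilon),
\tag{1}
$$

where $\delta_q$ is defined by a finite-dimensional integral, with the cutoff removed after expanding in $\epsilon$. We show that

$$
\delta_q(2)=\ln q!\qquad\text{for every }q, \tag{2}
$$

$$
\delta_q(N)=\tfrac N2\ln q!+O(q)\qquad\text{for each fixed }N\ge3, \tag{3}
$$

and we find the terms of order $N$ and $N^0$ in closed form, without assuming spherical symmetry.

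Several ingredients are borrowed. The continuation in $d$ is that of Chester *et al.* [10], who used it for QED near four dimensions. Nahum *et al.* [11] argued that the sigma model in $2+\epsilon$ dimensions describes the monopole-free transition. The multi-instanton measure, and its Coulomb-gas form at $N=2$, are due to Fateev, Frolov and Schwarz and to Berg and Lüscher [12]. The small-instanton divergence and the one-instanton integral on the sphere were studied in Ref. [13], and two-dimensional amplitudes at fixed charge and large $N$ in Ref. [14]. Our contribution is to connect this instanton calculus to monopole dimensions and to extract the resulting formulas.

Equation (1) is derived under the usual rules of dimensional continuation. The statements about $\delta_q$ are then proved. The values at $d=3$ are estimates, and do not improve on the precision of the numerical studies.

### Outline

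Section II defines $x_q$ for continuous $d$ and reduces the problem to two dimensions. Section III derives the instanton weight, including its normalization as a function of $q$. We evaluate it in Sec. IV, extrapolate to three dimensions in Sec. V, and conclude in Sec. VI.

## II. Monopoles in continuous dimension

This section sets up the expansion and derives Eq. (1).

### A. Model and fixed point

Let $z$ be a unit vector in $\mathbb C^N$, with action

$$
S=\int d^dx\left[\frac{t_0}{2\pi}|Dz|^2+\frac{\rho_0^{2-\epsilon}}4F_{\mu\nu}^2\right].
\tag{4}
$$

Here $D=\nabla-iA$, $A=-iz^\dagger\nabla z$, and $F$ is the field strength of $A$. The Maxwell term is irrelevant by power counting. We keep it because it suppresses textures smaller than the microscopic length $\rho_0$.

The renormalized stiffness obeys $\mu\,dt/d\mu=-\epsilon t+N+O(1/t)$ [15]. The critical point is therefore at

$$
t_*=N/\epsilon+O(1),
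$$

which is weak coupling for any fixed $N$. The two-form $F$ is exactly closed [16], as it must be in a theory without dynamical monopoles.

### B. Scaling dimensions

In three dimensions, $x_q$ is the ground-state energy on the unit sphere with flux $2\pi q$. In general $d$, a monopole is a defect of codimension three, and the space around it is conformal to $S^2\times\mathbb H^{\epsilon}$, where $\mathbb H^\epsilon$ is hyperbolic space. Following Ref. [10], we define

$$
x_q=-\frac1V\ln\frac{Z_q}{Z_0}.
$$

Here $Z_q$ is the partition function on this space with flux $2\pi q$, and

$$
V=\frac{2\pi^{\epsilon/2}}{\Gamma(\epsilon/2)}\int_0^\infty\sinh^{\epsilon-1}r\,dr
=\pi^{(\epsilon-1)/2}\,\Gamma\!\left(\frac{1-\epsilon}2\right)
$$

is the volume of $\mathbb H^\epsilon$. It is finite for $0<\epsilon<1$ and tends to 1 as $\epsilon\to0$. At $\epsilon=1$ it becomes the infinite length of the time axis, and the usual definition is recovered.

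### C. Reduction to two dimensions

For large $t$, the path integral is dominated by holomorphic maps $S^2\to CP^{N-1}$ of degree $q$ that are constant along $\mathbb H^\epsilon$. These instantons have action $qtV$. They have $Nq$ more complex collective coordinates than the vacuum, and each contributes a factor of $t$. With $t$ renormalized at the radius of the sphere,

$$
\ln(Z_q/Z_0)=-qtV+Nq\ln t+f_q(\epsilon)+O(1/t).
$$

The term $f_q$ contains the one-loop determinant, integrated over collective coordinates. The Maxwell term is also of order $t^0$, so it enters through its value on the instanton.

We use the standard rule of dimensional continuation: after minimal subtraction, the coefficients of the loop expansion are continuous at $\epsilon=0$, where they equal those of the two-dimensional theory. Thus $f_q(0)=\ln(W_q/W_0)+\gamma q$, where $W_q$ is the one-loop instanton weight on $S^2$ and $\gamma$ depends on the scheme. Setting $t=t_*$ gives

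$$
x_q=q\,(t_*-N\ln t_*-\gamma)-\ln(W_q/W_0)+o(1).
\tag{5}
$$

The divergent and scheme-dependent terms are all linear in $q$. Equation (1) follows, with

$$
\delta_q=-\lim_{\rho_0\to0}\ln\frac{W_q/W_0}{(W_1/W_0)^q}.
\tag{6}
$$

Any factor $c_1c_2^{\,q}$ in $W_q$ cancels in Eq. (6).

## III. Instanton weight on the sphere

In this section we derive $W_q$ and write it in two sets of coordinates.

Let $m=q+1$, let $w$ be a stereographic coordinate, and let $\langle\cdot\rangle$ denote the average over the unit sphere. An instanton is $z\propto(p_1,\dots,p_N)$, with polynomials $p_\alpha=\sum_{k=0}^qp_{\alpha k}w^k$. Define

$$
u=\ln\frac{\sum_\alpha|p_\alpha|^2}{(1+|w|^2)^q},\qquad
\mathcal D=\tfrac12\langle|\nabla u|^2\rangle,\qquad
E=q\langle u\rangle-\mathcal D .
$$

The magnetic field is $B=\omega/2$, where $\omega=q+\nabla^2u\ge0$. Under a variation of $u$, we have $\delta E=\langle\omega\,\delta u\rangle$.

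### A. One-loop measure

Up to factors $c_1c_2^{\,q}$, the weight is

$$
W_q=e^{-Nm^2/2}\int\prod_{\alpha,k}\frac{d^2p_{\alpha k}}\pi\;\delta(\langle u\rangle)\,e^{N\mathcal D}\,R,
\qquad R=e^{-\frac12\rho_0^2\int B^2}.
\tag{7}
$$

To derive it, treat $A$ as an independent field in the first term of Eq. (4). In Lorenz gauge, $A$ is the uniform monopole field plus the curl of a function $\varphi$ with $\langle\varphi\rangle=0$. Then $D_+=D_1+iD_2$ satisfies $D_+=e^{-\varphi}D_+^{(0)}e^{\varphi}$, and

$$
\int|Dz|^2=2\pi q+\int|D_+z|^2 .
$$

The zero modes are $z=e^{-\varphi}p/(1+|w|^2)^{q/2}$. Their measure contains $G_\varphi^N$, where $G_\varphi$ is the Gram determinant of the modes with $p=1,w,\dots,w^q$.

The other modes give $(\det'D_+^\dagger D_+)^{-N}$. They are of order $t^{-1/2}$ and drop out of the constraint $|z|=1$ at this order. The constraint then sets $2\varphi=u$, with a constant Jacobian, and leaves the factor $\delta(\langle u\rangle)$.

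The dependence on $\varphi$ is given by the Schwinger anomaly formula on the sphere [17],

$$
\frac{\det'D_+^\dagger D_+}{G_\varphi}
=\frac{\det'D_+^{(0)\dagger}D_+^{(0)}}{G_0}\,\exp\left(-\frac1{2\pi}\int|\nabla\varphi|^2\right).
$$

This produces the factor $e^{N\mathcal D}$.

For the prefactor, the beta integral gives

$$
G_0^{-1}=\prod_{k=0}^qm\binom qk=\prod_{k=1}^mk^{2k-m}.
$$

The nonzero eigenvalues at $\varphi=0$ are $n(n+m)$, with degeneracy $2n+m$, for $n\ge1$. Write

$$
[n(n+m)]^{-s}=\tfrac12\left[n^{-2s}+(n+m)^{-2s}\right]-\tfrac12\left[n^{-s}-(n+m)^{-s}\right]^2 .
$$

After multiplication by $2n+m$, the last term behaves as $-s^2m^2n^{-1-2s}$ at large $n$. The spectral zeta function is therefore

$$
2\zeta(2s-1)-\tfrac12\sum_{k=1}^m(2k-m)k^{-2s}-\tfrac12m^2s+O(s^2).
$$

Differentiating at $s=0$ gives the known determinant [18]

$$
{\det}'D_+^{(0)\dagger}D_+^{(0)}=e^{-4\zeta'(-1)}\,e^{m^2/2}\,G_0,
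\tag{8}
$$

which completes the derivation of Eq. (7).

### B. Zeros as coordinates

Let

$$
\ell(a,b)=\frac{|a-b|}{\sqrt{(1+|a|^2)(1+|b|^2)}}
$$

be half the chordal distance, and let $da$ be the uniform probability measure on the sphere. For a uniformly distributed point, $\ell^2$ is uniform on $[0,1]$, so $\langle\ln\ell^2\rangle=-1$.

A single polynomial is described, up to a phase, by its zeros $a_i$ and an amplitude $h>0$:

$$
e^{v(w)}\equiv\frac{|p(w)|^2}{(1+|w|^2)^q}=h\prod_i\ell^2(w,a_i).
$$

The Jacobian from coefficients to zeros is a Vandermonde determinant. After integrating over the phase,

$$
\prod_k\frac{d^2p_k}\pi=\frac{h^q\,dh}{q!}\prod_{i<j}\ell^2(a_i,a_j)\prod_ida_i .
\tag{9}
$$

When $u$ is built from two polynomials, with zeros $a_i$ and $b_j$,

$$
e^{2E}=e^{-q(q-1)}(h_1h_2)^q\prod_{i,j}\ell^2(a_i,b_j).
\tag{10}
$$

To prove this, note that $\omega$ is the pullback of the uniform measure on $CP^1$ under a map of degree $q$. On $CP^1$, the quantity $|z_1|^2=e^{v_1-u}$ is uniform on $[0,1]$. Hence $\langle\omega(u-v_1)\rangle=q$. Integrating by parts gives

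$$
\langle\omega u\rangle=q\langle u\rangle-2\mathcal D,\qquad
\langle\omega v_1\rangle=q\langle v_1\rangle+\sum_iu(a_i)-q\langle u\rangle .
$$

So $2E=q+q\langle v_1\rangle+\sum_iu(a_i)$. Equation (10) follows from $\langle v_1\rangle=\ln h_1-q$ and $u(a_i)=v_2(a_i)$.

We also need Cauchy's determinant formula. With $K(a,b)=\sqrt{(1+|a|^2)(1+|b|^2)}/(a-b)$, it reads

$$
C(\mathbf a,\mathbf b)\equiv|\det K(a_i,b_j)|
=\frac{\prod_{i<j}\ell(a_i,a_j)\,\ell(b_i,b_j)}{\prod_{i,j}\ell(a_i,b_j)} .
\tag{11}
$$

### C. Polar coordinates

Alternatively, set $p_{\alpha k}=[m\binom qk]^{1/2}c_{\alpha k}$, so that $\langle e^u\rangle=\|c\|^2$. Use the delta function to integrate over $\|c\|$. For $R=1$ this gives

$$
W_q=\frac{e^{-Nm^2/2}\,G_0^{-N}}{\Gamma(Nm)}\;\mathbb E\,e^{N\mathcal F},\qquad
\mathcal F=\mathcal D-m\langle u\rangle=-E-\langle u\rangle,
\tag{12}
$$

where $\mathbb E$ is the uniform average over $\|c\|=1$.

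## IV. Results

We now evaluate Eq. (6), beginning with the physical case.

### A. Two flavors

Let $L=\ln(1/\rho_0^2)$. We show that, for $N=2$ and each fixed $q$,

$$
\frac{W_q}{W_0}=\frac{(L/e)^q}{q!}\,[1+o(1)]\qquad(\rho_0\to0).
\tag{13}
$$

Substitution in Eq. (6) then gives Eq. (2).

On the support of the delta function, $\mathcal D=-E$. Insert Eqs. (9)–(11) into Eq. (7), write $h_1=hy$ and $h_2=h(1-y)$, and integrate over $h$. The terms quadratic in $q$ in the exponent cancel, leaving

$$
\frac{W_q}{W_0}=\frac{e^{-q}}{(q!)^2}P_q,\qquad
P_q=\int d\mathbf a\,d\mathbf b\int_0^1dy\;C^2\,e^{-2(U+q)}R,
$$

where

$$
U=\Big\langle\ln\Big[y\prod_i\ell^2(w,a_i)+(1-y)\prod_i\ell^2(w,b_i)\Big]\Big\rangle .
$$

Concavity of the logarithm gives $U\ge-q$. Also $U\le\sum_i\langle\ln\max\{\ell^2(w,a_i),\ell^2(w,b_i)\}\rangle$, so $U\to-q$ uniformly as all $b_i\to a_i$. It remains to show that $P_q=q!\,L^q[1+o(1)]$.

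*Upper bound.* The Néel vector $\mathbf n=z^\dagger\boldsymbol\sigma z$ of an instanton satisfies $|\nabla\mathbf n|^2=4B$. It points in opposite directions at $a_i$ and $b_j$. Morrey's inequality,

$$
|\mathbf n(a)-\mathbf n(b)|\le\text{const}\times\ell(a,b)^{1/2}\,\|\nabla\mathbf n\|_4,
$$

therefore gives $R\le\exp[-c\rho_0^2/\ell^2(a_i,b_j)]$ for every $i,j$, with a constant $c>0$.

Define $k=\ell^{-1}\exp[-c\rho_0^2/(2q\ell^2)]$. Expand the determinant $C$, and in each term use the geometric mean of the bounds on $R$ for its $q$ pairs. This gives

$$
C\sqrt R\le\sum_{\sigma\in S_q}\prod_ik(a_i,b_{\sigma(i)}).
$$

Squaring and integrating, with $k$ regarded as an integral operator,

$$
P_q\le q!\sum_{\tau\in S_q}\ \prod_{\text{cycles of }\tau}\operatorname{Tr}k^{2n},
$$

where $n$ is the length of the cycle.

A cycle of length one contributes $\int_0^1ds\,s^{-1}e^{-c\rho_0^2/(qs)}=L+O(1)$. For longer cycles, use the pointwise bound $k\le1/\ell$. The kernel $1/\ell$ has eigenvalues $2/(2j+1)$ with multiplicity $2j+1$, so the trace of its $2n$th power is finite for $n\ge2$. Hence $P_q\le q!\,L^q+O(L^{q-1})$.

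*Lower bound.* Fix a small $\eta>0$ and restrict the integral to

$$
\ell(a_i,a_j)>\eta\ \ (i\ne j),\qquad \eta<y<1-\eta,\qquad
\rho_0^{1-\eta}<\ell(a_i,b_i)<\rho_0^{\eta}.
$$

For small $\rho_0$, permuting the $b_i$ gives $q!$ disjoint copies of this region. Within it, $U\to-q$ and, by Eq. (11), $C^2\prod_i\ell^2(a_i,b_i)\to1$, both uniformly.

To control $R$, center the stereographic coordinate at $a_i$. In a fixed neighborhood, $f=p_1/p_2=g(w)\,w/(w-b_i)$, where $g$, $1/g$ and $g'$ are bounded by constants depending only on $\eta$ and $q$. Therefore

$$
B=\frac{(1+|w|^2)^2|f'|^2}{2(1+|f|^2)^2}\le\text{const}\times\left[1+\frac{|b_i|^2}{(|w|^2+|b_i|^2)^2}\right].
$$

Outside these neighborhoods $B$ is bounded. So $\rho_0^2\int B^2=O(\rho_0^{2\eta})$, and $R\to1$ uniformly.

Each integral over $b_i$ gives $(1-2\eta)L$, and the restriction on the $a_i$ removes measure at most $q^2\eta^2$. Thus

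$$
\liminf_{\rho_0\to0}\frac{P_q}{q!\,L^q}\ge(1-2\eta)^{q+1}(1-q^2\eta^2).
$$

Letting $\eta\to0$ proves Eq. (13).

Physically, the flux breaks into $q$ small, independent skyrmions. The term $\ln q!$ arises because they are indistinguishable.

### B. Three or more flavors

For $N\ge3$ we show that $W_q$ is finite at $\rho_0=0$ and obeys

$$
c_-^{\,q}\,(q!)^{-N/2}\le W_q/W_0\le c_+^{\,q}\,(q!)^{-N/2},
\tag{14}
$$

with positive constants depending only on $N$. This implies Eq. (3). Since $R$ increases to 1 as $\rho_0\to0$, monotone convergence lets us set $R=1$.

*Lower bound.* In Eq. (12), $\langle u\rangle\le\ln\langle e^u\rangle=0$, so $\mathcal F\ge0$. The Euler–Maclaurin formula gives

$$
\ln G_0^{-1}=\tfrac12m^2+\tfrac12m\ln m+O(m).
$$

With $\ln\Gamma(Nm)=Nm\ln m+O(m)$, the bound follows.

*Upper bound.* The functional $E$ is monotone. If $u\ge u'$ and both have nonnegative $\omega$, then

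$$
E[u]-E[u']=\tfrac12\langle(u-u')(\omega+\omega')\rangle\ge0 .
$$

Apply this with $u'$ built from each of the $N$ cyclic pairs $(p_\alpha,p_{\alpha+1})$, and add the inequalities. Equation (10) then bounds $e^{-NE}$.

The powers of $h_\alpha$ cancel against Eq. (9), and the remaining factors combine into Cauchy determinants. Because $\langle u\rangle\ge\ln\sum_\alpha h_\alpha-q$, the integral over amplitudes is at most $e^{Nq}/(N-1)!$. Using $W_0=e^{-N/2}/(N-1)!$, we obtain

$$
W_q/W_0\le e^{-Nq/2}\,(q!)^{-N}\operatorname{Tr}C^N,
\tag{15}
$$

where $C$ acts as an integral operator on $(S^2)^q$.

Let $\nu=N/(N-1)$, which lies in $(1,2)$, and let $M=\sup_{\mathbf a}\|C(\mathbf a,\cdot)\|_\nu$. The kernel is symmetric, so Young's inequality says that it maps $L^r$ to $L^{s}$ with norm at most $M$ when $1/s=1/r-1/N$. Applying it $N-1$ times to $C(\cdot,\mathbf a)$ gives $\operatorname{Tr}C^N\le M^N$.

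To bound $M$, we use

$$
\|\det f_i(b_j)\|_\nu\le(q!)^{1/\nu}\prod_i\|f_i\|_\nu .
\tag{16}
$$

This holds at $\nu=1$ by expanding the determinant, and at $\nu=2$ by Hadamard's inequality for the Gram matrix. Multilinear Riesz–Thorin interpolation gives the intermediate values.

Before applying Eq. (16), we perform row operations. A cap $\ell<r$ has measure $r^2$, so any $n\ge2$ points include two with $\ell(a,a')\le2/\sqrt n$. Now $1/K(a,b)$ is the determinant of the unit spinors representing $a$ and $b$. With a suitable phase, the spinors for $a$ and $a'$ differ by at most $\sqrt2\,\ell(a,a')$. Hence

$$
|K(a,b)-e^{i\theta}K(a',b)|\le\frac{\sqrt2\,\ell(a,a')}{\ell(a,b)\,\ell(a',b)} .
$$

For $1<\nu<2$, the $L^\nu$ norm of the right side is $O(\ell(a,a')^{2/\nu-1})=O(n^{1/2-1/\nu})$.

Replace the row of $a$ by this difference, set it aside, and repeat with the untouched rows, for $n=q,q-1,\dots,2$. The last row has finite norm. Equation (16) then gives $M\le c^{\,q}\sqrt{q!}$, and Eq. (15) gives the upper bound in Eq. (14).

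Equations (1)–(3) show that the coefficient of $\epsilon$ in $x_q/(qx_1)$ is $\frac12\ln q+O(1)$ for every $N\ge2$. This is the first-order term of the large-charge law $x_q\propto q^{d/2}$ [8,9], obtained here microscopically at finite $N$.

### C. Many flavors

For fixed $q$ and $N\to\infty$, we find $\delta_q=N\delta_q^{(0)}+\delta_q^{(1)}+o(1)$, with

$$
\delta_q^{(0)}=\frac{q(q-1)}2-\sum_{k=0}^q\ln\binom qk,
\tag{17}
$$

$$
\delta_q^{(1)}=\frac12\sum_{j=1}^q(2j+1)\ln(1-\kappa_j)-\frac12\ln(q+1)+\frac q2\ln54,
\tag{18}
$$

where

$$
\kappa_j=\beta_j\left[1+\frac{j(j+1)}{q+1}\right],\qquad
\beta_j=\frac{q!\,(q+1)!}{(q-j)!\,(q+j+1)!}.
$$

In Eq. (12), introduce the $m\times m$ matrix $H=m\,c^\dagger c$, which has trace $m$. Then $e^u=\xi^\dagger H\xi$, where $\xi(w)$ is the unit coherent state of spin $q/2$ and $\langle\xi\xi^\dagger\rangle=1/m$. For $N\ge m$, the matrix $H$ has the Wishart density, proportional to $(\det H)^{N-m}$. Therefore

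$$
\mathbb E\,e^{N\mathcal F}=\frac{\int dH\,(\det H)^{-m}e^{N\Phi}}{\int dH\,(\det H)^{N-m}},\qquad
\Phi=\ln\det H-E-\langle u\rangle .
\tag{19}
$$

We first show that $H=1$, which has uniform flux, is the unique global maximum of $\Phi$. The argument adapts the convexity used in the theory of balanced embeddings [19].

Along the path $H^s$, the second derivative of $E$ is $\langle\omega\ddot u-|\nabla\dot u|^2\rangle$. In an eigenbasis of $H$, we have $e^u\propto\sum_k\lambda_k^s|f_k(w)|^2$ with holomorphic $f_k$. Treat the terms of this sum as probability weights. Then

$$
\ddot u=\operatorname{Var}(\ln\lambda),\qquad
\omega=(1+|w|^2)^2\operatorname{Var}(f'/f),\qquad
|\nabla\dot u|^2=(1+|w|^2)^2\,|\operatorname{Cov}(\ln\lambda,f'/f)|^2 .
$$

By the Cauchy–Schwarz inequality, $E$ is convex in $s$. At $s=0$ it vanishes and has slope $(q/m)\ln\det H$. Hence $E\ge(q/m)\ln\det H$, and

$$
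\Phi\le-J,\qquad J=\langle\ln\xi^\dagger H\xi\rangle-\frac1m\ln\det H .
\tag{20}
$$

Jensen's inequality gives $J\ge0$. Equality requires every $\xi(w)$ to be an eigenvector, which forces $H=1$.

Moreover, $J\to\infty$ as $\det H\to0$. Indeed, keeping only the largest eigenvalue bounds $u$ below by the function $v$ of one polynomial with $h\ge\langle e^v\rangle\ge1$, so $\langle u\rangle\ge-q$. Thus $\Phi$ is below a negative constant outside any neighborhood of $H=1$. The integral converges at $N=\max(m,3)$ by Sec. IV B, so Laplace's method applies.

Write $H=1+\sum_{j=1}^qX_j$, where $X_j$ is the spin-$j$ component and has $2j+1$ real parameters. The function $\xi^\dagger X_j\xi$ is a spherical harmonic of degree $j$. The Clebsch–Gordan coefficient of the highest-weight state gives $\langle(\xi^\dagger X_j\xi)^2\rangle=\beta_j\operatorname{tr}X_j^2/m$. To second order,

$$
\Phi=-\frac12\sum_j(1-\kappa_j)\operatorname{tr}X_j^2,\qquad
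J=\frac1{2m}\sum_j(1-\beta_j)\operatorname{tr}X_j^2 .
$$

Since $\beta_j<1$, Eq. (20) implies $\kappa_j<1$. The ratio of Gaussian integrals in Eq. (19) tends to $\prod_j(1-\kappa_j)^{-(2j+1)/2}$.

Applying Stirling's formula in Eq. (12), and dropping terms affine in $q$,

$$
-\ln W_q=N\Big[\frac{m^2}2-\sum_k\ln\binom qk\Big]-\frac12\ln m+\frac12\sum_j(2j+1)\ln(1-\kappa_j)+o(1).
$$

For $q=1$ we have $\kappa_1=2/3$. Substitution in Eq. (6) gives Eqs. (17) and (18).

### D. Independent checks

The first check tests the measure. For $q=1$, let the eigenvalues of $H$ be $1\pm\tanh\chi$. The numerator of Eq. (19) is proportional to

$$
\int_0^\infty d\chi\,\sinh^2\!\chi\;e^{N(1-\chi\coth\chi)} .
$$

Conformal symmetry and the beta function require exactly this form. The factor $\sinh^2\chi$ is the invariant measure on conformal boosts. The exponent is $-N\langle\ln(\cosh\chi+\sinh\chi\cos\theta)\rangle$, the effect of the running of $t$ under the corresponding local change of scale. For small size $\rho=e^{-\chi}$, we recover the usual density $\rho^{N-3}d\rho$.

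The second check tests Sec. II C by taking $N\to\infty$ before $\epsilon\to0$. The free energy per flavor is then the stationary value, over a Lagrange multiplier $\sigma$, of $V^{-1}\operatorname{Tr}\ln(D_+^\dagger D_+-\nabla_{\mathbb H}^2+\sigma)$ in dimensional regularization.

The heat kernel of $\mathbb H^\epsilon$ at coincident points is $(4\pi s)^{-\epsilon/2}[1+O(\epsilon s)]$. The heat trace of $D_+^\dagger D_++\sigma$ on the sphere is $1/s+(m/2-1/6-\sigma)+O(s)$. For small $\epsilon$ and $\sigma$, the free energy is therefore

$$
\frac{m-2\sigma}\epsilon+m\ln\sigma+\ln{\det}'D_+^{(0)\dagger}D_+^{(0)},
$$

up to a constant and a finite term linear in $q$. It is stationary at $\sigma=m\epsilon/2$. With Eq. (8),

$$
x_q/N=q\,(1/\epsilon+\ln\epsilon+\text{const})+\delta_q^{(0)}+o(1).
$$

This reproduces Eqs. (5) and (17) without any integration over collective coordinates.

## V. Estimates in three dimensions

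Unlike the preceding results, the extrapolations in this section are uncontrolled.

Let $c_q=\delta_q/(Nq)$. Because $c_q$ grows as $\frac12\ln q$, exponentiating Eq. (1) gives the correct power $q^{d/2}$. At $\epsilon=1$,

$$
\frac{x_q}{x_1}\approx q\,e^{c_q},\qquad\text{which equals }q\,(q!)^{1/2q}\text{ for }N=2 .
\tag{21}
$$

A second estimate uses $x_q/x_1\to q^2$ as $d\to4$, where the Maxwell energy dominates [10]. A $[1/1]$ Padé approximant for $\ln[x_q/(qx_1)]$ with this end point gives

$$
\frac{x_q}{x_1}\approx q\exp\left[\left(\frac1{2c_q}+\frac1{\ln q}\right)^{-1}\right].
\tag{22}
$$

For $N=2$ this involves a further assumption, since the charged fixed point near four dimensions is complex. Neither formula has an adjustable parameter.

| $N$ | Method | $x_2/x_1$ | $x_3/x_1$ | $x_4/x_1$ | $x_5/x_1$ |
|---|---|---|---|---|---|
| 2 | **Eq. (21)** | 2.378 | 4.044 | 5.951 | 8.070 |
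| 2 | **Eq. (22)** | 2.520 | 4.417 | 6.628 | 9.114 |
| 2 | Bootstrap [6] | 2.384 | 4.060 | 6.013 | |
| 2 | Bootstrap [5] | 2.411 | 4.124 | 6.165 | |
| 2 | Fuzzy sphere [6] | 2.490 | 4.393 | 6.654 | |
| 2 | Quantum Monte Carlo [3] | 2.33 | | 6.13 | |
| 2 | Dimer model [2] | 2.63 | 4.84 | | |
| 2 | Two orders in $1/N$ [8] | 2.373 | 4.048 | 5.978 | 8.135 |
| ∞ | **Eq. (21)** | 2.332 | 3.920 | 5.727 | 7.726 |
| ∞ | **Eq. (22)** | 2.474 | 4.299 | 6.419 | 8.796 |
| ∞ | Saddle point in $d=3$ [7,8] | 2.497 | 4.367 | 6.548 | 9.001 |

*Table I. Ratios of monopole dimensions. Entries from other work are ratios of published central values. The dimer entries combine measurements at different microscopic couplings.*

At $N=\infty$, Eq. (21) is low by 7–14% and Eq. (22) by 1–2%. The first correction in $1/N$ has the right sign but is too small: we find $c_2=0.153-0.070/N$, whereas Ref. [8] gives $\ln[x_2/(2x_1)]=0.222-0.25/N$.

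We therefore expect errors of order 10% at $N=2$. The much closer agreement of Eq. (21) with the bootstrap of Ref. [6] may be partly accidental.

## VI. Conclusions

We have calculated the ratios of monopole scaling dimensions in the noncompact $CP^{N-1}$ model to first order in $\epsilon=d-2$, without expanding in $1/N$. For $N=2$ the coefficient is $(\ln q!)/2q$ at every charge. The first two large-$N$ orders do not reproduce it: for $q=2$ they give $2\delta_2^{(0)}+\delta_2^{(1)}=0.474$, against the exact $\ln2=0.693$. At large $N$, the dominance of uniform flux is proved at this order for every $q$.

The second difference of $\delta_q$ with respect to $q$ is $\ln(1+1/q)$ at $N=2$, and $N[1-q\ln(1+1/q)]$ to leading order at large $N$. Both are positive, so charge convexity [20] holds at this order in both cases.

Both extrapolations give $y_3>0$, and $y_q<0$ for all $q\ge4$, whenever $0.51\le x_1\le0.67$. This range includes the values in Refs. [2–6]. With $x_1=0.614$ [6], Eq. (21) gives $(y_2,y_3,y_4)\approx(1.54,\,0.52,\,-0.65)$, and Eq. (22) gives $(1.45,\,0.29,\,-1.07)$. These estimates support the relevance of tripled monopoles found in Ref. [2], and the irrelevance of quadrupled monopoles anticipated there.

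One feature of $N=2$ remains unresolved. By Eqs. (5) and (13), each $x_q$ contains a term $-q\ln L$, which depends very weakly on the cutoff and is absent for $N\ge3$. It cancels from Eq. (1). However, we have not shown that the limits $\epsilon\to0$ and $\rho_0\to0$ commute. The calculation therefore does not establish a stable $N=2$ fixed point at finite $\epsilon$, and does not decide between multicriticality and pseudocriticality in three dimensions.
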